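\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.2cm]{geometry}
\allowdisplaybreaks
\begin{document}

\begin{center}
{\large\bf THE $\tan\beta$-ENHANCED CORRECTIONS TO $t\rightarrow H^+\,b$\\
AT THE TWO-LOOP LEVEL IN THE MSSM}\\[4mm]
Claude. Autonomous unpublished manuscript\\[6mm]
{\bf ABSTRACT}
\end{center}
\begin{quotation}
\noindent
At high $\tan\beta$ the SUSY corrections to $t\rightarrow H^+b$ are governed by the loop-induced couplings of the bottom quark and the $\tau$-lepton to the ``wrong'' Higgs doublet. We compute both couplings at two loops, keeping all three gauge couplings and all third-generation Yukawa couplings, for arbitrary sparticle masses well above the Higgs masses. The result requires nothing beyond dilogarithms. For a degenerate spectrum it is a polynomial with rational coefficients. The Yukawa and electroweak terms can cancel more than half of the known two-loop SUSY-QCD correction, and they shift the $(\tan\beta,M_{H^\pm})$ exclusion contours accordingly.
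\end{quotation}
\bigskip

If the Minimal Supersymmetric Standard Model (MSSM) is realized in Nature, most of its sparticles are probably far heavier than the top quark. The quantum effects of greatest interest are then those which survive when the sparticle masses grow. The two decays
\begin{equation}
{\rm i)}\ \ t\rightarrow W^+b\,,\qquad\qquad {\rm ii)}\ \ t\rightarrow H^+b
\end{equation}
were compared at one loop by Sol\`a \cite{Sola}, on the basis of Refs.\,\cite{CGGJS}. The SUSY corrections amount to a few per cent for decay i), but reach about $50\%$ for decay ii). In this paper we carry the calculation of the large, non-decoupling part of the latter to two loops in all the couplings. The general result is Eq.\,(\ref{master}), and its explicit form for a degenerate spectrum is given in Eqs.\,(\ref{eb}) and (\ref{etau}).

Our parameters are the gauge couplings $g_a=g_s,g,g'$, the Yukawa couplings $h_f$ and trilinear couplings $A_f$ ($f=t,b,\tau$), the gaugino masses $M_a$, the higgsino mass $\mu$ and the sfermion masses. The third-generation sfermions are called $Q,U,D,L,E$, and the sbottom mixing is $A_b-\mu\tan\beta$. All parameters are real, flavour-diagonal and defined in the $\overline{\rm DR}'$ scheme \cite{DRp} at a scale $\Lambda$. We assume R-parity and work at leading power in the ratio of the top and Higgs masses to the sparticle masses. The low-energy theory is then a two-Higgs-doublet model (2HDM). Its $Wtb$ vertex is fixed by gauge invariance, so that at this power there is no matching correction to decay i).

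The situation is different for decay ii). The Yukawa couplings of the 2HDM contain $H_d^0+\epsilon_fH_u^{0*}$ for $f=b,\tau$, and $H_u^0+\epsilon_tH_d^{0*}$ for the top quark \cite{HRS}. Hence $m_f$ is proportional to $1+\Delta_f$, with $\Delta_f=\epsilon_f\tan\beta$, and the charged Higgs coupling $m_f\tan\beta$ becomes $m_f\xi_f$, with $\xi_f=(\tan\beta-\epsilon_f)/(1+\Delta_f)$. This form resums the $\tan\beta$-enhanced terms \cite{CGNW}. As in Ref.\,\cite{Sola} we take the decay $H^+\rightarrow\tau^+\nu_\tau$ as input, and set $\tan\beta_\tau\equiv\xi_\tau$. Eliminating $\tan\beta$, we find to two-loop accuracy
\begin{equation}
\xi_b=\frac{\tan\beta_\tau-\epsilon}{1+\epsilon\tan\beta_\tau}\,,\qquad
\epsilon=\epsilon_b-\epsilon_\tau\,,\qquad
1+\delta_{\rm SUSY}\simeq\frac{1}{(1+\epsilon\tan\beta_\tau)^2}\,.
\label{xi}
\end{equation}
The last expression is the sparticle correction factor to the width at high $\tan\beta$. Loops of light particles, including the running from $\Lambda$ to $m_t$, belong to the 2HDM and are not computed here.

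Beyond one loop only parts of $\epsilon$ have been available. Noth and Spira \cite{NS} obtained the SUSY-QCD corrections to the gluino and higgsino contributions to $\Delta_b$; the ${\cal O}(\alpha_s^2)$ terms are also given in Refs.\,\cite{SQCD}. Ghezzi et al.\ \cite{Ghezzi} extended these SUSY-QCD corrections to the $A_b$ and electroweak gaugino terms. Bednyakov \cite{Bed} computed the two-loop Yukawa corrections to $m_b$ and $m_\tau$ for $g=g'=0$, with all Higgs bosons integrated out. Mihaila and Zerf \cite{MZ} treated the top sector at ${\cal O}(\alpha_s\alpha_t)$ with one light doublet. Generic two-loop fermion self-energies are found in Ref.\,\cite{Martin05}. To our knowledge, neither the two-loop terms of electroweak and electroweak-Yukawa type nor the complete matching onto the 2HDM have been given before.

To define $\epsilon_b$ at this order, put $\kappa=1/16\pi^2$ and use dimensional reduction in $4-2\omega$ dimensions. We work in the unbroken phase, with external momenta and light masses set to zero. Let
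$\Gamma_u=-\mu h_b(\kappa R_1+\kappa^2R_2)$ and $\Gamma_d$ be the bare irreducible vertices coupling the quark doublet $q$ and the singlet $b$ to $H_u^*$ and $H_d$. Let $Z_u,Z_d$ be the diagonal Higgs kinetic coefficients. We remove the kinetic mixing by shifting $H_u^*$ by a multiple of $H_d$, so that $H_d$ is only rescaled (cf.\ Refs.\,\cite{tanb}). The bare $\epsilon_b$ is then $(\Gamma_u/\Gamma_d)(Z_d/Z_u)^{1/2}$. With the same convention the one-loop running in the 2HDM \cite{2HDM} is
\[
d\epsilon_b/d\ln\Lambda=\kappa\,[(h_t^2-3h_b^2-h_\tau^2)\,\epsilon_b-2h_t^2\,\epsilon_t]\,.
\]
Write $\Gamma_d(Z_u/Z_d)^{1/2}=h_b(1+\kappa\rho)$ and $\epsilon_t=-\mu\kappa R_t$. Minimal subtraction in both theories gives
\begin{align}
\epsilon_b&=-\mu\Big\{\kappa R_1+\kappa^2\Big[R_2-\rho R_1+\frac{\cal C}{2\omega}\Big]\Big\}_{\omega\rightarrow0},
\label{master}\\
{\cal C}&=\frac1\mu\sum_\lambda\beta_\lambda\frac{\partial(\mu R_1)}{\partial\lambda}
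-(h_t^2-3h_b^2-h_\tau^2)R_1+2h_t^2R_t\,.\nonumber
\end{align}
Here $\lambda$ runs over the MSSM parameters, $d\lambda/d\ln\Lambda=\kappa\beta_\lambda$ are the standard one-loop equations \cite{Primer} with $m_{H_u}^2=m_{H_d}^2=-\mu^2$, and the ${\cal O}(\omega)$ terms of all one-loop quantities are kept.

The integrals are simple because of R-parity. The heavy lines form closed loops, so a two-loop graph either factorizes or consists of two heavy chains and one massless chain. We label a heavy propagator by its particle, using $a$ for a gaugino and $\chi$ for the higgsino. For strings of labels ${\cal A},{\cal B}$ define
\begin{equation}
I({\cal A})=\int_p\prod_{x\in\cal A}\frac1{p^2+m_x^2}\,,\qquad
\langle N\rangle({\cal A}|{\cal B})=\int_p\int_{p'}N\prod_{x\in\cal A}\frac1{p^2+m_x^2}\prod_{y\in\cal B}\frac1{p'^2+m_y^2}\,,
\end{equation}
with Euclidean measure $\int_p=\Lambda^{2\omega}\int d^{4-2\omega}p/[\pi^{2-\omega}\Gamma(1+\omega)]$. With $k=p-p'$ we need
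\begin{equation}
K_n=\Big\langle\frac1{k^{2n}}\Big\rangle,\quad
P_n=\Big\langle\frac{p\cdot k}{k^{2n}}\Big\rangle,\quad
W=\Big\langle\frac{p\cdot p'}{k^2}\Big\rangle,\quad
B(xy)=\frac{I(xyy)-m_x^2I(xxyy)}{2-\omega}\,.
\end{equation}
Cancelling scalar products against denominators and taking partial fractions reduces every two-loop integral to products of one-loop integrals and to $K_{1,2,3}(x|y)$ and their mass derivatives. These are known \cite{vac}. With $x,y$ standing for the squared masses and $\Lambda=1$,
\begin{align}
(1-\omega)(1-2\omega)K_1&=-\frac{x^{1-2\omega}+y^{1-2\omega}}{2\omega^2}-(x-y)\,{\rm Li}_2\Big(1-\frac yx\Big)+\frac y2\ln^2\frac xy+{\cal O}(\omega)\,,\nonumber\\
(x-y)^2K_2&=(1-2\omega)(x+y)K_1+2(1-\omega)K_0\,,\\
2(x-y)^2K_3&=(1-2\omega)K_1-(1+2\omega)(x+y)K_2\,.\nonumber
\end{align}

All our group factors include $g_a^2$. We call $C_X$ the Casimir of the field $X$, and $G=(3g_s^2,2g^2,0)$ that of the gaugino. The products of generators in the invariant $QDH_d$ are
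\[
t_0=T_Q\!\cdot\!T_D=\tfrac12(C_H-C_Q-C_D),\qquad
t_X=T_X\!\cdot\!T_H=-t_0-C_X\quad(X=Q,D).
\]
The corresponding products in $QUH_u$ are $u_0,u_Q,u_U$. Summed over the groups,
\begin{equation}
\begin{array}{lll}
t_0=-\frac43g_s^2+\frac1{18}g'^2,\quad& t_Q=-\frac34g^2-\frac1{12}g'^2,\quad& t_D=-\frac16g'^2,\\[1mm]
u_0=-\frac43g_s^2-\frac19g'^2,& u_Q=-\frac34g^2+\frac1{12}g'^2,& u_U=-\frac13g'^2.
\end{array}
\label{group}
\end{equation}
In the diagrams, unprimed factors belong to the group $a$ and primed ones to a second group $a'$; sums over both are understood. For the flavour $f$, $N_f$ is the number of colours and $f_L,f_R$ are the two sfermions.

We keep the auxiliary fields $F$ and ${\cal D}$, with propagators $-1$. Each graph without vector bosons then has only cubic vertices and is a component of a supergraph. Its value is the product of the following factors.
\begin{itemize}
\item A superpotential vertex gives $h_f$ for the components $\psi\psi\phi$ and $\phi\phi F$. For three scalars it gives $h_fA_f$, or $-\mu h_f$ if the Higgs is the conjugate of the other doublet. The $SU(2)$ contraction supplies a minus sign for each $\mu$ on a charged Higgs or higgsino line.
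\item A gaugino vertex gives $\sqrt2\,T$ and a ${\cal D}$ vertex gives $T$. The generator on $H_u$ is minus that on $H_d$.
\item A fermion propagator has the numerator $M_a$, $-\mu$ or $0$ between vertices of equal chirality, and $-i\gamma\cdot p$ otherwise. A closed fermion loop gives $-2$.
\end{itemize}
In these graphs momentum numerators occur only as one adjacent pair, which yields $-p\cdot k$, $-p\cdot p'$ or $-k^2$ at two loops.

At one loop there are four triangles $\Delta$, and we recover the known result \cite{HRS,CGNW}:
\begin{equation}
R_1=\sum_\Delta c_\Delta I(\Delta),\qquad
c_{aQD}=2t_0M_a,\quad c_{aX\chi}=-2t_XM_a\ \ (X=Q,D),\quad c_{\chi QU}=-h_t^2A_t\,.
\end{equation}
The same triangles with an external $H_d$, together with the slopes of the Higgs self-energies, give
\begin{align}
\rho={}&2t_0M_aA_bI(aQD)-2\sum_{X=Q,D}t_X\,[I(X\chi)-M_a^2I(aX\chi)]-h_t^2\mu^2I(\chi QU)\nonumber\\
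&+\tfrac12\sum_f\pm N_fh_f^2(A_f^2-\mu^2)B(f_Lf_R)\,,\\
R_t={}&2u_0M_aI(aQU)-2\sum_{X=Q,U}u_XM_aI(aX\chi)-h_b^2A_bI(\chi QD)\nonumber\\
&-\sum_fN_fh_f^2A_fB(f_Lf_R)-4C_HM_aB(a\chi)\,,
\end{align}
where the upper sign is for $f=t$ and the lower one for $f=b,\tau$.

We now turn to $R_2$, which is the sum of seven classes of graphs. Class 1 contains all graphs with a vector boson. Of the others, class 2 contains the diagonal self-energy insertions on heavy lines. Class 7 contains the off-diagonal insertions and the graphs that fall apart when an $F$ line is cut. What remains is sorted by the number of superpotential vertices: one (class 3), three forming a bubble (class 4) or a triangle (class 5), and five (class 6).

In class 1 we use the Feynman gauge. Squaring the Dirac operator turns each fermion line of a triangle, external legs included, into a scalar line with an additional spin coupling. A single spin coupling integrates to zero. Two of them contract to $3k^2$ and cancel the vector propagator. The scalar couplings on two internal lines give $(p+p')^2/k^2$, that is, $J=K_0+4W$. On an external leg and an internal line they give $(p^2-p'^2)/k^4$, which cancels a heavy propagator. These last terms add up to $2\sum_x\tau_xK_2(x|yz)$, where $\tau_x\in\{t_0,t_Q,t_D\}$ is the product of the generators of the external legs at the two ends of the line $x$. The exchanges between two external legs give $-\sum_x\tau_xK_2(x|yz)$.

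Let $\Delta x$ be the string $\Delta=xyz$ with $x$ doubled, and $C_{xy}$ the Casimir of the external leg between $x$ and $y$. Using charge conservation at each vertex, class 1 is
\begin{equation}
\sum_\Delta c_\Delta\Big\{\sum_x\big[C_xJ(\Delta x|x)+\tau_xK_2(x|yz)\big]
+\sum_{x<y}\frac{C_x+C_y-C_{xy}}2\,J(\Delta|xy)+3S_\Delta\Big\},
\end{equation}
where the spin terms, one for each pair of fermion lines, are
\begin{align*}
S_{aQD}={}&G\,[K_0(\Delta a|a)+K_1(\Delta|a)]-t_0K_2(a|QD)\,,\\
S_{\chi QU}={}&C_HK_0(\Delta\chi|\chi)-(u_Q+t_D)K_1(\Delta|\chi)-t_0K_2(\chi|QU)\,,\\
S_{aQ\chi}={}&GK_0(\Delta a|a)+C_HK_0(\Delta\chi|\chi)+\tfrac12G\,[K_0(\Delta|a\chi)+K_1(\Delta|a)]\\
&-t_DK_1(\Delta|\chi)+(t_Q+\tfrac12G)K_1(a\chi|\chi Q)-t_0K_2(Q|a\chi)\,,
\end{align*}
and $S_{aD\chi}$ follows from $Q\leftrightarrow D$. Inside the braces $C_a=G$ refers to the gaugino $a$, and all other group factors are summed over the three vector bosons. A vector boson can also join a quark leg to an $H_u$--$H_d$ self-energy on the Higgs leg. By the Ward identity this graph cancels against the attachment to the external Higgs line, up to a scaleless integral.

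Class 2 is $\sum_\Delta c_\Delta\sum_{x\in\Delta}\Pi_x$. A sfermion $X$ has Yukawa partners $j$, with coupling $h_f$ and multiplicity $n$. The triples $(j,f,n)$ are $(U,t,1)$ and $(D,b,1)$ for $X=Q$, $(Q,b,2)$ for $X=D$, and $(Q,t,2)$ for $X=U$. Denoting the sum over them by $\sum_{(X)}$, the one-loop self-energies give
\begin{align}
\Pi_X={}&C_X'\,[4P_1(a'|\Delta X)-K_0(\Delta X|X)]-g'^2Y_X\sum_iY_iK_0(\Delta X|i)\nonumber\\
&+\sum_{(X)}nh_f^2\,[2P_1(\chi|\Delta X)-K_0(\Delta X|j)+(A_f^2+\mu^2)K_1(\Delta X|j)]\,,\nonumber\\
\Pi_a={}&-4\sum_i\ell_iP_1(\Delta a|i)-4\ell_HW(\Delta a|\chi)\,,\\
\Pi_\chi={}&-4C_H'W(\Delta\chi|a')-\sum_fN_fh_f^2\,[P_1(\Delta\chi|f_L)+P_1(\Delta\chi|f_R)]\,.\nonumber
\end{align}
Here $i$ runs over the sfermions of all generations, and the sum over hypercharges $Y_i$ counts every component. The Dynkin indices obey $\ell\equiv\sum_i\ell_i=(6g_s^2,6g^2,10g'^2)$ and $\ell_H=(0,g^2,g'^2)$.

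In class 3, two gaugino ($\lambda$) or ${\cal D}$ lines are attached to the three legs of the tree vertex. Each gaugino attachment converts a fermion into a scalar or conversely, while ${\cal D}$ attaches only to scalars. The outermost attachment on a quark leg must therefore be a gaugino. Moreover, the central vertex accepts $H_u^*$ only together with two squarks. These conditions leave the graphs of Table 1.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ll}
\hline
Exchanges & Contribution to $R_2$\\ \hline
$\lambda(QD)$, ${\cal D}'(QD)$ & $-2t_0t_0'M_aK_0(aQD|QD)$\\
$\lambda(QH)$, $\lambda'(QH)$ & $4t_Qt_Q'M_aP_2(a'|aQ\chi)$\\
$\lambda(QH)$ crossing $\lambda'$ or ${\cal D}'(QH)$ & $t_Q(t_Q'+\hat G)M_a[4P_2(a'\chi|aQ)-2K_1(aQ|Q\chi)]$\\
$\lambda(QQ)$ around $\lambda'(QH)$ or $\lambda'(QD)$ & $4(C_Q-\hat G)M_a[t_Q'P_1(a'Q\chi|aQ)-t_0'P_1(a'QD|aQ)]$\\
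$\lambda(HH)$ around $\lambda'(QH)$ & $4(C_H-\hat G)t_Q'(M_a+M_{a'})W(a'Q\chi|a\chi)$\\
$\lambda(QD)$, $\lambda'$ or ${\cal D}'(QH)$ & $t_0t_Q'M_a[-8P_1(a'\chi|aQD)+2K_1(aQD|Q)]$\\
$\lambda(QH)$, $\lambda'(QD)$ & $4t_Qt_0'M_aP_1(a'D|aQ\chi)$\\
$\lambda(QH)$, $\lambda'(DH)$ & $-4t_Qt_D'M_a[W(aQ\chi|a'D)+A_bM_{a'}K_1(aQ\chi|a'D)]$\\ \hline
\end{tabular}
\caption{Class 3. The legs joined by each line are in parentheses, and the outer exchange is listed first. Here $\hat G=\delta_{aa'}G/2$. Every row except the first is supplemented by $Q\leftrightarrow D$.}
\end{table}

The second row illustrates the rules. Starting from $q$, the fermion line runs through $\lambda$ (numerator $M_a$), the higgsino ($-\mu$), and then $\lambda'$ and a quark ($-p\cdot k$). The four gaugino vertices give $-4t_Qt_Q'$, since one of them lies on an $H_u$ line. The massless chain consists of the quark and $H_d$, and gives $1/k^4$. Removing the overall factor $-\mu h_b$ yields the entry shown.

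In class 4 a gaugino joins a line inside a Yukawa bubble to another leg; a ${\cal D}$ line is excluded by the conditions above. If the bubble lies on the quark leg $X=Q,D$, the generator on its matter line $j$ acts as $wT_X$ and that on its Higgs line as $-(1+w)T_X$. Here $w=(-1,0,Y_j/Y_X)$ for the three groups. Summing over the gaugino triangles that contain $X$, we obtain
\begin{align}
\sum_{X=Q,D}\ \sum_{\Delta\ni a,X}c_\Delta\sum_{(X)}nh_f^2\Big\{&-w\Big[\frac{A_f}{M_a}P_2(\Delta|j)+P_1(\chi j|\Delta)\Big]\nonumber\\
&+(1+w)\Big[\frac{A_f}{M_a}W(\Delta|\chi j)+\mu^2K_1(\Delta|\chi j)+P_2(\chi|\Delta)\Big]\Big\}.
\end{align}
A bubble on the Higgs leg is made of $b$ or $\tau$ superfields on an $H_d$ line, or of top superfields on an $H_u$ line. With $v=1$ for $SU(2)$ and $v=-1/3$ for $U(1)$, these graphs give
\begin{align}
\sum_{\Delta=aQ\chi,\,aD\chi}c_\Delta\Big\{&-\sum_{f=b,\tau}N_fh_f^2P_1(\Delta|f_Lf_R)\nonumber\\
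&+3h_t^2\Big[\frac{A_t}{M_a}P_1(\Delta|QU)+vK_1(\Delta|Q)+(1-v)K_1(\Delta|U)\Big]\Big\}.
\label{Hleg}
\end{align}

Class 5 is built on the Yukawa triangle, whose superfield lines are $q,b,H$ (external) and $Q,U,\chi$ (internal). A gaugino or ${\cal D}$ line joins two of the six. Table 2 lists the allowed components for all fifteen pairs. They include graphs in which the triangle carries quarks and light Higgs bosons.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ll}
\hline
Pair & Contribution to $R_2/h_t^2$\\ \hline
$q,b$ & $-2t_0M_a[2K_1(aQD|\chi)-K_1(aQD|Q)-K_1(aQD|U)+A_t(A_t+A_b)K_1(aQD|QU)]$\\
$q,H$ & $-2t_QM_a[P_2(aQ\chi|U)+P_1(aQ\chi|Q\chi)]$\\
$b,H$ & $-2t_DM_a[P_2(aD\chi|Q)+P_1(aD\chi|U\chi)]$\\
$q,U$ & $2u_0[M_aK_2(aQ|U)+A_tP_1(aQ|\Delta)]$\\
$b,Q$ & $2t_0[M_aK_2(aD|Q)+A_tP_1(aD|\Delta)]$\\
$q,Q$ & $2(t_Q-u_0)[M_aK_1(aQ|Q\chi)+A_tP_2(aQ|QU)]$\\
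$b,U$ & $2(t_D-t_0)[M_aK_1(aD|U\chi)+A_tP_2(aD|QU)]$\\
$q,\chi$ & $2u_Q[M_aK_1(aQ|\chi Q)-M_aK_2(aQ|\chi)-A_tW(aQ|\Delta)-A_t^2M_aK_1(aQ|\Delta)]$\\
$b,\chi$ & $2t_D[M_aK_1(aD|\chi U)-M_aK_2(aD|\chi)-A_tW(aD|\Delta)-A_tA_bM_aK_1(aD|\Delta)]$\\
$H,X$ & $-u_X[4M_aP_1(a\chi|\Delta)-A_tK_1(\Delta|X)]\qquad(X=Q,U)$\\
$H,\chi$ & $2(t_Q-u_U)M_a[P_2(a\chi|\chi Q)-P_2(a\chi|\chi U)]$\\
$Q,U$ & $u_0[A_tK_0(\Delta|QU)-4M_aK_1(\Delta|a)]$\\
$Q,\chi$ & $-2t_Q[M_aK_2(Q\chi|a)-A_tP_2(a|\Delta)]$\\
$U,\chi$ & $-2u_U[M_aK_2(U\chi|a)-A_tP_2(a|\Delta)]$\\ \hline
\end{tabular}
\caption{Class 5, with $\Delta=\chi QU$.}
\end{table}

In class 6 the quark line passes through five vertices, alternately chiral and antichiral, which we number starting from $q$. The external Higgs can sit at vertex 2 with internal Higgs lines $(14)(35)$, at vertex 4 with $(13)(25)$, or at vertex 3 with $(14)(25)$ or $(15)(24)$. Any other pairing is reducible or a self-energy insertion. Hypercharge fixes the flavours, and the four cases give, in this order,
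\begin{align}
&-h_t^4A_t\,[K_2(Q\chi|U)+P_1(\chi QU|Q\chi)+P_2(\chi QU|U)]\nonumber\\
&-h_t^2h_b^2\,[A_bK_2(D\chi|Q)+A_tP_1(\chi QU|D\chi)+A_tP_2(\chi QU|Q)]\\
&-h_b^4A_b\,[P_2(\chi Q|QD)+P_2(\chi D|QD)]+h_t^2h_b^2\mu^2(A_t+A_b)K_1(\chi QU|QD)\,.\nonumber
\end{align}

Class 7 has three parts, shown on successive lines below. A sfermion bubble can be joined to a triangle by the $F$ field of a Higgs. A squark of the Yukawa triangle can mix with its own $F$ field next to the external Higgs vertex. Finally, an $H_u$--$H_d$ self-energy can be inserted in the triangle made of light particles:
\begin{align}
&-c_{aQD}\sum_{f=b,\tau}N_fh_f^2K_0(aQD|f_Lf_R)+3h_t^4A_tK_0(\chi QU|QU)\nonumber\\
&+h_t^4A_t\,[K_1(\chi QU|U)+2K_1(\chi QU|Q)]+h_t^2h_b^2A_bK_1(\chi QU|D)\label{seven}\\
&+h_t^2\Big[\sum_fN_fh_f^2A_fK_3(f_L|f_R)+4C_HM_aK_3(a|\chi)\Big].\nonumber
\end{align}
This completes Eq.\,(\ref{master}) for arbitrary sparticle masses.

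To obtain $\epsilon_\tau$, replace $Q,D,h_b,A_b$ by $L,E,h_\tau,A_\tau$ on the open matter line and set $h_t=0$ on that line. Closed matter loops are left unchanged. These are the sums over $i$, the sums weighted by $N_f$, the bubbles in Eq.\,(\ref{Hleg}), and the trace $3h_t^2-3h_b^2-h_\tau^2$, which takes the place of $h_t^2-3h_b^2-h_\tau^2$ in ${\cal C}$.

Let us now evaluate the result when all sfermion masses, $M_a$, $|\mu|$ and $\Lambda$ are equal to $M$, which we take as the unit of mass. The integrals depend only on the lengths $r,s$ of the two chains. One Feynman parameter gives
\[
K_n(r|s)=\frac{\Gamma(r+n-2+\omega)\,\Gamma(s+n-2+\omega)\,\Gamma(2-n-\omega)\,\Gamma(r+s+n-4+2\omega)}
{\Gamma(r)\,\Gamma(s)\,\Gamma(2-\omega)\,\Gamma(r+s+2n-4+2\omega)\,\Gamma(1+\omega)^2}\,,
\]
from which Table 3 follows. At one loop $I(2)=1/\omega$, $I(3)=1/2$, $I(4)=(1+\omega)/6$ and $B=1/6$. Thus the only finite part of ${\cal C}/2\omega$ is $-c_\Delta\beta_{m_x^2}/12$ for each line $x$ of each triangle.

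\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ll|ll|ll}
\hline
$K_0(4|1)$&$-\frac1{6\omega}-\frac13$&$K_2(2|1)$&$-\frac1{2\omega}+\frac12$&$P_1(3|2)$&$\frac12$\\
$K_0(3|2)$&$\frac1{2\omega}$&$K_3(1|1)$&$\frac1{6\omega}-\frac5{18}$&$P_1(2|3)$&$\frac1{2\omega}-\frac12$\\
$K_1(4|1)$&$\frac1{6\omega}+\frac14$&$W(4|1)$&$\frac1{6\omega}-\frac1{12}$&$P_2(3|1)$&$\frac14$\\
$K_1(3|2)$&$\frac14$&$W(3|2)$&$\frac14$&$P_2(1|3)$&$\frac1{2\omega}-\frac14$\\
$K_1(3|1)$&$\frac1{2\omega}$&$P_1(4|1)$&$\frac1{6\omega}-\frac16$&$P_2(2|2)$&$\frac12$\\
$K_1(2|2)$&$1$&$P_1(1|4)$&$-\frac1{3\omega}-\frac16$&&\\ \hline
\end{tabular}
\caption{The integrals for equal masses, up to ${\cal O}(\omega)$. $K_n$ and $W$ are symmetric.}
\end{table}

Put $\Theta=\sum_fN_fh_f^2$ and $\sigma_X=\frac1{12}\sum_{(X)}nh_f^2(1+A_f^2)$. The finite part of classes 1 and 2 together with ${\cal C}/2\omega$ is $\sum_\Delta c_\Delta F_\Delta$, where
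\begin{align*}
F_{aQD}&=\tfrac23(C_Q+C_D)-\tfrac32C_H+\tfrac13G+\tfrac13\ell+\sigma_Q+\sigma_D\,,\\
F_{aX\chi}&=\tfrac23C_X-\tfrac76C_H+3t_X+\tfrac{11}6G+\tfrac13\ell+\tfrac16\Theta+\sigma_X\,,\\
F_{\chi QU}&=\tfrac23(C_Q+C_U)-\tfrac76C_H+\tfrac16\Theta+\sigma_Q+\sigma_U\,.
\end{align*}
The remaining finite parts are
\begin{align*}
\text{class 3:}\quad&\sum_{X=Q,D}\big[2(t_0+C_H)t_X-t_X^2-2C_X(t_0-t_X)+G(t_0-2t_X)\big]-2t_Qt_D(1+A_b)\,,\\
\text{class 4:}\quad&\sum_{X=Q,D}(t_0-t_X)\sum_{(X)}nh_f^2\,(w+\tfrac12A_f)+C_H(3h_t^2A_t-3h_b^2-h_\tau^2)\,,\\
\text{class 5:}\quad&h_t^2\big[t_0-3u_0-\tfrac52C_H-2(t_0+u_0)A_t-\tfrac12(t_0+u_Q)A_t^2-\tfrac12(t_0+t_D)A_tA_b\big]\,,\\
\text{class 6:}\quad&-\tfrac54h_t^4A_t-\tfrac14h_t^2h_b^2(2A_t+A_b)-h_b^4A_b\,,\\
\text{class 7:}\quad&-\tfrac5{18}h_t^2\Big(4C_H+\sum_fN_fh_f^2A_f\Big)\,,\\
-\rho R_1:\quad&-\big(t_0+C_H-\tfrac12h_t^2A_t\big)\Big[t_0A_b-C_H-\tfrac12h_t^2+\tfrac1{12}\sum_f\pm N_fh_f^2(A_f^2-1)\Big]\,.
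\end{align*}
In these expressions each $t$, $u$ and $C$ is summed over the groups independently, whereas $G$, $\ell$ and $w$ belong to the same group as the factor they multiply.

Adding the pieces and inserting (\ref{group}), we arrive at $\epsilon_f={\rm sgn}(\mu)\,[\kappa\,e_f^{(1)}+\kappa^2e_f^{(2)}]$, with
\[
e_b^{(1)}=\tfrac43g_s^2-\tfrac34g^2-\tfrac{11}{36}g'^2+\tfrac12h_t^2A_t\,,\qquad
e_\tau^{(1)}=-\tfrac34g^2+\tfrac14g'^2\,,
\]
\begin{align}
e_b^{(2)}={}&\frac{16(23+3A_b)}{27}g_s^4-(4+A_b)g_s^2g^2-\frac{92+39A_b}{81}g_s^2g'^2\nonumber\\
&-\frac{85}{16}g^4+\frac{7(9+A_b)}{24}g^2g'^2-\frac{5767-174A_b}{3888}g'^4\nonumber\\
&-g_s^2\Big[\frac{25+26A_t+7A_t^2}{9}h_t^2+\frac{11-6A_b-3A_b^2}{3}h_b^2+\frac{1-A_\tau^2}{9}h_\tau^2\Big]\nonumber\\
&+g^2\Big[\frac{61-126A_t-15A_t^2}{48}h_t^2+\frac{25-6A_b-5A_b^2}{16}h_b^2+\frac{9-A_\tau^2}{16}h_\tau^2\Big]\nonumber\\
&+g'^2\Big[\frac{245-338A_t+53A_t^2-36A_tA_b}{432}h_t^2-\frac{3+42A_b+25A_b^2}{144}h_b^2+\frac{83-11A_\tau^2}{432}h_\tau^2\Big]\nonumber\\
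&+\frac{A_t(77+3A_t^2)}{24}h_t^4+\frac{23A_t+26A_b+5A_tA_b^2}{24}h_t^2h_b^2\nonumber\\
&+\frac{9A_t+20A_\tau+3A_tA_\tau^2}{72}h_t^2h_\tau^2+A_bh_b^4\,,
\label{eb}\\[3mm]
e_\tau^{(2)}={}&-\frac{85}{16}g^4-\frac{19-3A_\tau}{8}g^2g'^2+\frac{51-2A_\tau}{16}g'^4+A_\tau h_\tau^4\nonumber\\
&+\frac{g^2}{16}\big[-3(5+12A_t-A_t^2)h_t^2+3(9-A_b^2)h_b^2+(7-6A_\tau-3A_\tau^2)h_\tau^2\big]\nonumber\\
&+\frac{g'^2}{48}\big[-3(3+12A_t+A_t^2)h_t^2+3(7+A_b^2)h_b^2-(59-18A_\tau-7A_\tau^2)h_\tau^2\big]\,.
\label{etau}
\end{align}

The calculation admits several checks. First, the poles in Eq.\,(\ref{master}) must cancel for arbitrary masses. The non-zero residues are
\begin{gather*}
K_0({\cal A}|x)\rightarrow-m_x^2I({\cal A}),\qquad K_2(x|yz)\rightarrow-I(xyz),\qquad K_3(x|y)\rightarrow B(xy),\\
K_0({\cal A}|xy),\ K_1({\cal A}|x),\ P_1(xy|{\cal A}),\ P_2(x|{\cal A})\rightarrow I({\cal A}),\\
W(\Delta x|j),\ P_1(\Delta x|j)\rightarrow\tfrac12[I(\Delta)-m_x^2I(\Delta x)],
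\end{gather*}
together with $P_1(j|\Delta x)=K_0(\Delta x|j)-P_1(\Delta x|j)$. The coefficient of each one-loop function then vanishes separately. For example, the gauge terms multiplying $c_{aQD}I(aQD)/\omega$ are $t_0'+t_Q'+t_D'$ from classes 1, 2 and ${\cal C}$, $-t_0'-3(t_Q'+t_D')$ from Table 1, and $2(t_Q'+t_D')$ from $\rho$.

Second, we compare with the top mass decoupling coefficient in Eq.\,(12) of Ref.\,\cite{MZ}, which uses the same scheme. At $\Lambda=M$, its SUSY-QCD term linear in the squark mixing receives the relative correction $\kappa g_s^2(-\frac13C_F+\frac83C_A+4)$. Dividing out the mixing-independent factor $1+\kappa g_s^2C_F$ leaves $\kappa g_s^2(-\frac43C_F+\frac83C_A+4)$. This is our result at $A_b=0$, colour factor by colour factor.

The same equation also tests Yukawa terms. For $A_t=0$ and $\sin\beta\rightarrow0$ it isolates the wrong-Higgs coupling of the top quark, with $H_u$ of mass $M$. The coefficient of $\kappa^2C_Fg_s^2h_t^2/\sin\beta$ is $-15/8$. Our classes 2 and 4 with $b\leftrightarrow t$, including counterterms, give $6(\frac1{12}-\frac12)$. The massive doublet adds a tadpole $-K_0(4|1)$ and its counterterm, which give $6(\frac13-\frac16)$. The one-loop wave-function factor in that equation adds $-\frac38$. The sum is indeed $-15/8$.

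Third, soft terms can be viewed as components of superfield couplings, which leads one to expect relations among the terms linear in $M_a$ and $A_f$. Set the masses in the denominators to zero and discard factorized terms. Up to permutations of the momenta, each such integrand becomes a combination of $\phi_1=1/(p^6p'^2k^2)$ and $\phi_2=1/(p^4p'^4k^2)$.
\begin{itemize}
\item In Table 2 and the last term of (\ref{seven}), the coefficient of $h_t^2M_a$ is $(6C_H-4u_0)\phi_1+2(t_0-u_0)\phi_2$. That of $h_t^2A_t$, including the gauge terms of classes 1 and 2 on the triangle $\chi QU$, is exactly the opposite.
\item The coefficients of $h_t^2h_b^2A_t$ and $h_t^2h_b^2A_b$ are both $4\phi_1-\phi_2$.
\item The coefficients of $t_0t_Q'M_a$ and $t_Qt_0'M_a$ are both $4\phi_2$.
\end{itemize}
These relations test many, though not all, of the graphs that have no pole. We know of no complete published result against which the electroweak finite parts could be compared.

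To see the size of the effects, take the illustrative values $g_s^2=1$, $g^2=0.4$, $g'^2=0.13$, $h_t^2=0.64$ and $h_b^2=h_\tau^2=0.25$, typical of $\tan\beta\simeq50$ and $M$ of a few TeV. For $A_b=A_\tau=0$,
\begin{equation}
e_b^{(1)}=0.99+0.32A_t\,,\qquad e_b^{(2)}=9.01-1.10A_t-0.57A_t^2+0.05A_t^3\,,
\end{equation}
whereas the $g_s^4$ term alone is $13.6$. At $A_t=2$ the full coefficient is $5.0$. The other terms thus remove almost two thirds of the two-loop SUSY-QCD correction and lower $\epsilon_b$ by about $3\%$. This should be compared with the per-cent uncertainty estimated from scale variation in Refs.\,\cite{NS,Ghezzi}. The largest of these terms is that of order $g_s^2h_t^2$, equal to $-7.5$. The SUSY-QCD dressing of the higgsino triangle, $-\frac89g_s^2h_t^2A_t$ in our scheme, accounts for only $-1.1$ of it.

The consequences for the exclusion plots follow from Eq.\,(\ref{xi}). At the same point $e_\tau^{(1)}=-0.27$ and $e_\tau^{(2)}=-2.1$. For $\mu>0$ and $\tan\beta_\tau=50$, the factor $1+\delta_{\rm SUSY}$ is $0.390$ at one loop, $0.377$ with the $g_s^4$ term, and $0.383$ with the complete result. When $H^+\rightarrow\tau^+\nu_\tau$ dominates, a search at given $M_{H^\pm}$ sets a limit $\xi_b<\xi_{\max}$, that is,
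\begin{equation}
\tan\beta_\tau<\frac{\xi_{\max}+\epsilon}{1-\epsilon\,\xi_{\max}}\qquad(\epsilon\,\xi_{\max}<1)\,.
\end{equation}
For $\xi_{\max}=30$ the three approximations place the contour at $47.0$, $48.2$ and $47.6$.

We close by noting that nothing in the matching requires $M_{H^\pm}<m_t$, a region now severely constrained at the LHC \cite{ATLAS}. The same $\epsilon_b$ and $\epsilon_\tau$ control $H^+\rightarrow t\bar b$, associated $tbH^\pm$ production and $b\bar b\rightarrow A^0\rightarrow\tau^+\tau^-$, as long as the Higgs bosons are well below the sparticles. For all these processes the $\tan\beta$-enhanced Yukawa matching is now known through two loops, and the Yukawa and electroweak terms are needed whenever per-cent accuracy is sought.

\begin{thebibliography}{99}
\bibitem{Sola} J. Sol\`a, hep-ph/9802363.
\bibitem{CGGJS} J.A. Coarasa, D. Garcia, J. Guasch, R.A. Jim\'enez, J. Sol\`a, Eur. Phys. J. C2 (1998) 373; J. Guasch, J. Sol\`a, Phys. Lett. B416 (1998) 353.
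\bibitem{DRp} I. Jack, D.R.T. Jones, S.P. Martin, M.T. Vaughn, Y. Yamada, Phys. Rev. D50 (1994) 5481.
\bibitem{HRS} L.J. Hall, R. Rattazzi, U. Sarid, Phys. Rev. D50 (1994) 7048; R. Hempfling, Phys. Rev. D49 (1994) 6168; M. Carena, M. Olechowski, S. Pokorski, C.E.M. Wagner, Nucl. Phys. B426 (1994) 269.
\bibitem{CGNW} M. Carena, D. Garcia, U. Nierste, C.E.M. Wagner, Nucl. Phys. B577 (2000) 88.
\bibitem{NS} D. Noth, M. Spira, arXiv:0808.0087 and arXiv:1001.1935.
\bibitem{SQCD} A.V. Bednyakov, arXiv:0707.0650; A. Bauer, L. Mihaila, J. Salomon, arXiv:0810.5101; L. Mihaila, C. Reisser, JHEP 1008 (2010) 021; A. Crivellin, C. Greub, arXiv:1210.7453.
\bibitem{Ghezzi} M. Ghezzi, S. Glaus, D. M\"uller, T. Schmidt, M. Spira, Eur. Phys. J. C81 (2021) 259.
\bibitem{Bed} A.V. Bednyakov, arXiv:0912.4652.
\bibitem{MZ} L. Mihaila, N. Zerf, arXiv:1612.06619.
\bibitem{Martin05} S.P. Martin, Phys. Rev. D72 (2005) 096008.
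\bibitem{tanb} M. Beneke, P. Ruiz-Femen\'{\i}a, M. Spinrath, arXiv:0810.3768; M. Gorbahn, S. J\"ager, U. Nierste, S. Trine, arXiv:0901.2065.
\bibitem{2HDM} G.C. Branco et al., Phys. Rept. 516 (2012) 1.
\bibitem{Primer} S.P. Martin, hep-ph/9709356.
\bibitem{vac} C. Ford, I. Jack, D.R.T. Jones, Nucl. Phys. B387 (1992) 373; A.I. Davydychev, J.B. Tausk, Nucl. Phys. B397 (1993) 123.
\bibitem{ATLAS} ATLAS Collaboration, arXiv:2412.17584.
\end{thebibliography}

\end{document}
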